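\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\mathbb{R}^n}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\bvp}{\overline{\varphi}}
\newcommand{\bm}{\overline{m}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Asup}{{A_{\sup}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized fractional maximal operators in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

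\begin{abstract}
We consider the maximal operator in which the average over a cube is multiplied by an arbitrary function of its volume. We prove that it is bounded between two arbitrary Orlicz spaces if and only if it is bounded on characteristic functions, and we reduce this to a one-dimensional inequality. We determine when optimal Orlicz domains and targets exist and give formulas for them. We also find all the operators for which the existence of an optimal target is decided by the Boyd index condition known for the fractional maximal operator. For nondecreasing functions of the volume, Orlicz averages over rectangles are treated as well.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\in\N$ and a function $\vp\colon(0,\infty)\to[0,\infty)$ which is not identically zero. Nothing else is assumed about $\vp$. For a locally integrable function $f$ on $\Rn$, put
\[
 M_\vp f(x)=\sup_{Q\ni x}\frac{\vp(|Q|)}{|Q|}\int_Q|f(y)|\,\d y,\quad x\in\Rn,
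\]
where $Q$ runs through the open axis-parallel cubes. For $\vp\equiv1$ this is the Hardy--Littlewood operator. For $\vp(t)=t^{\gamma/n}$, $0<\gamma<n$, it is the fractional maximal operator $M_\gamma$.

We ask three questions about the relation
\begin{equation}\label{eq:AB}
 M_\vp\colon L^A(\Rn)\to L^B(\Rn).
\end{equation}
For which Young functions $A$ and $B$ does it hold? Given $A$, is there a smallest such $L^B$, an \emph{optimal target}? Given $B$, is there a largest such $L^A$, an \emph{optimal domain}?

For powers, the answers are known. After the work of Cianchi \cite{Cia} and of Harboure, Salinas and Viviani \cite{HSV} on boundedness, Musil \cite{Mus} settled all three questions for $M_\gamma$. He reduced \eqref{eq:AB} to an inequality between $A$ and $B$ and showed that an optimal domain exists as soon as some domain does. He also proved that an optimal target exists precisely when a certain modification $\Asup$ of $A$ is defined and has lower Boyd index greater than one. For the Hardy--Littlewood operator, boundedness was characterized by Kita \cite{Kit} and optimal targets by Musil, Pick and Tak\'a\v c \cite{MPT}. For its optimal domains see also the recent paper \cite{GKS}.

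Less is known for other $\vp$. Edmunds and Opic \cite{EO} treated powers with logarithmic factors on classical Lorentz spaces. Deringoz, Guliyev, Nakai, Sawano and Shi \cite{DGNSS} proved that if $\vp$ is quasiconcave and $A$ satisfies the $\nabla_2$ condition, then \eqref{eq:AB} is equivalent to $\vp(t)A^{-1}(1/t)\le CB^{-1}(1/t)$; see also \cite{KNS,SAN}. This is the condition for the weak type estimate. The $\nabla_2$ hypothesis excludes the domains close to $L^1$, which is where weak and strong estimates differ and where optimal targets may fail to exist.

We answer the three questions for every $\vp$ and all Young functions. The main result, Theorem~\ref{thm:red}, says that \eqref{eq:AB} holds if and only if it holds on characteristic functions, and expresses this by a one-dimensional inequality. For nondecreasing $\vp$ the inequality reads
\[
 \sup_{r>0}\;rA^{-1}(1/r)\,\Bigl\|\frac{\vp(t)}{t}\Bigr\|_{L^B(r,\infty)}<\infty .
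\]
For general $\vp$ it is not enough to test on cubes, and sets of Cantor type are needed. The proof therefore does not go through rearrangement estimates and Hardy operators, as it does in \cite{Mus}, but works directly with dyadic cubes.

Optimal targets and domains are described in Theorems~\ref{thm:target} and~\ref{thm:domain}. Musil's conclusion about domains remains true for every $\vp$. His criterion for targets does not. By Theorem~\ref{thm:index}, it is always sufficient, and it is necessary for all $A$ exactly when the least quasiconcave majorant of $\vp$ has both dilation indices in $(0,1)$. Finally, Theorem~\ref{thm:rect} answers the three questions for Orlicz averages over rectangles when $\vp$ is nondecreasing. This includes the strong fractional maximal operator.

Section~\ref{sec:back} fixes the notation. Section~\ref{sec:main} contains the statements and examples, and Section~\ref{sec:proofs} the proofs.

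\section{Background}\label{sec:back}

We write $L\lesssim R$ if $L\le cR$ with $c$ independent of the variables involved, and $L\simeq R$ if $L\lesssim R\lesssim L$.

A Young function is a convex, left-continuous function $A\colon[0,\infty)\to[0,\infty]$ which vanishes at zero and is not constant on $(0,\infty)$. We put $A(\infty)=\infty$. Convexity gives
\begin{equation}\label{eq:conv}
 kA(t)\le A(kt)\quad\text{for $k\ge1$ and $t\ge0$},
\end{equation}
and we use this without comment to move constants inside $A$. The inverse $A^{-1}(s)=\sup\{t:A(t)\le s\}$ is concave, positive and finite on $(0,\infty)$. One has $A(t)\le s$ if and only if $t\le A^{-1}(s)$. We set $\ell(t)=1+|\log t|$.

\subsection{Quasiconcave functions}
A function $m\colon(0,\infty)\to(0,\infty)$ is quasiconcave if $m$ is nondecreasing and $m(t)/t$ is nonincreasing. Every Young function $A$ gives the quasiconcave function
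\[
 m_A(t)=tA^{-1}(1/t).
\]
Conversely, every quasiconcave $m$ gives the Young function
\[
 Y[m](y)=\sup_{\tau>0}\Bigl(\frac{y}{m(\tau)}-\frac1\tau\Bigr)_+ .
\]
At $y=m(t)/t$, the terms with $\tau\le t$ vanish and the others are at most $1/t$. For $y>2m(t)/t$, the term with $\tau=t$ exceeds $1/t$. Hence
\begin{equation}\label{eq:Y}
 m\le m_{Y[m]}\le2m,
 \qquad\text{and}\qquad
 Y[m](y)\le\frac{y}{m(t)}\quad\text{if } y\le\frac{m(t)}{t}.
\end{equation}

\subsection{Boyd indices}
We say that a positive nondecreasing function $F$ on $(0,\infty)$ has \emph{power growth} if there is $\Lambda>1$ such that $F(\Lambda t)\ge2F(t)$ for all $t>0$. Equivalently, there is $\delta>0$ such that $F(t)/F(\tau)\lesssim(t/\tau)^\delta$ for $t\le\tau$. The property is preserved by $\simeq$. The lower Boyd index of $A$ is
\[
 i_A=\sup_{\Lambda>1}\frac{\log\Lambda}{\log h_A(\Lambda)},
 \quad\text{where}\quad
 h_A(\Lambda)=\sup_{s>0}\frac{A^{-1}(\Lambda s)}{A^{-1}(s)}
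 =\Lambda\sup_{t>0}\frac{m_A(t)}{m_A(\Lambda t)}.
\]
Thus $i_A>1$ if and only if $m_A$ has power growth.

\subsection{Orlicz spaces}
The space $L^A$, over $\Rn$ or over an interval, carries the norm
\[
 \|f\|_A=\inf\Bigl\{\lambda>0:\int A(|f|/\lambda)\le1\Bigr\}.
\]
We have $\|\chi_E\|_A=|E|/m_A(|E|)$ and $\|f\|_A=\|f^*\|_A$, where $f^*$ is the nonincreasing rearrangement; see \cite{BS}. The usual embedding criterion can be written as
\begin{equation}\label{eq:emb}
 L^A(\Rn)\to L^B(\Rn)\quad\text{if and only if}\quad m_A\lesssim m_B.
\end{equation}
Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
 \int_0^tf^*(s)\,\d s\le m_A(t)\|f\|_A\quad\text{for $t>0$}.
\end{equation}
Finally, for any measure $\mu$,
\begin{equation}\label{eq:layer}
 \int A(|f|)\,\d\mu=\int_0^\infty\mu\bigl(\{|f|>A^{-1}(s)\}\bigr)\,\d s.
\end{equation}

\section{Main results}\label{sec:main}

We first introduce the one-dimensional objects on which \eqref{eq:AB} is tested. A \emph{chain} is a finite sequence of pairs of positive numbers $(t_k,s_k)$, $k=1,\dots,N$, such that
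\[
 t_{k+1}\ge2t_k\quad\text{for $k<N$}
 \qquad\text{and}\qquad
 \frac{s_1}{t_1}\le\dots\le\frac{s_N}{t_N}\le1 .
\]
Its \emph{profile} is the function
\[
 g=\sum_{k=1}^N\frac{\vp(s_k)}{t_k}\,\chi_{(t_k,2t_k]}
\]
on $(0,\infty)$. For $r>0$, let $\GG_r$ be the set of profiles of all chains with $t_1\ge r$. One should think of $t_k$ as the measure of a level set of the maximal function, and of $s_k$ as the volume of the cubes which make up this set.

\begin{theorem}[Reduction principle]\label{thm:red}
Let $A$ and $B$ be Young functions. Then {\rm(i)--(iv)} below are equivalent.
\begin{enumerate}
\item There is $C_1>0$ such that $\|M_\vp f\|_B\le C_1\|f\|_A$ for all $f\in L^A(\Rn)$.
\item There is $C_2>0$ such that
\[
 \int_{\Rn}B\Bigl(\frac{M_\vp f}{C_2}\Bigr)\le\int_{\Rn}A(|f|)
 \quad\text{whenever}\quad\int_{\Rn}A(|f|)\le1 .
\]
\item There is $C_3>0$ such that $\|M_\vp\chi_E\|_B\le C_3\|\chi_E\|_A$ for all sets $E$ of finite measure.
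\item There is $C_4>0$ such that every chain satisfies
\begin{equation}\label{eq:chain}
 \sum_{k=1}^Nt_k\,B\Bigl(\frac{m_A(t_1)\,\vp(s_k)}{C_4\,t_k}\Bigr)\le1 .
\end{equation}
\end{enumerate}
If $\vp$ is nondecreasing, they are also equivalent to the following.
\begin{enumerate}[resume]
\item There is $C_5>0$ such that
\begin{equation}\label{eq:int}
 \int_r^\infty B\Bigl(\frac{m_A(r)\,\vp(t)}{C_5\,t}\Bigr)\,\d t\le1\quad\text{for all $r>0$}.
\end{equation}
\end{enumerate}
The best constants agree up to factors depending only on $n$.
\end{theorem}

Since $m_A$ is nondecreasing, (iv) is the same as
\begin{equation}\label{eq:test}
 m_A(r)\|g\|_B\le C_4\quad\text{for all $r>0$ and $g\in\GG_r$}.
\end{equation}
For $\vp(t)=t^{\gamma/n}$, a change of variables in \eqref{eq:int} leads to the conditions of \cite{Mus}, and a dilation of $f$ turns (ii) into the modular inequality of that paper. For $\vp\equiv1$ we get the condition of \cite{Kit}.

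\begin{example}
Cubes do not suffice in (iii). Let $\vp=\chi_{(0,1]}$, so that $M_\vp$ is the local Hardy--Littlewood operator, and let $A(t)=t\log(e+t)$ and $B(t)=t$. For every cube $Q$,
\[
 \|M_\vp\chi_Q\|_B\lesssim|Q|\log(e+1/|Q|)\simeq\|\chi_Q\|_A .
\]
However, for the chain $t_k=2^k$, $s_k=2^{k-N}$, the sum in \eqref{eq:chain} equals $Nm_A(2)/C_4$. Hence \eqref{eq:AB} fails.
\end{example}

We turn to targets. Given $A$, define
\[
 \psi(t)=\sup_{r>0}\;\sup_{g\in\GG_r}\;m_A(r)\int_0^tg^*(s)\,\d s,\quad t>0 .
\]
This is a supremum of nonnegative nondecreasing concave functions, not all zero. So it is either identically infinite or quasiconcave. In the latter case put
\[
 A_\vp=Y[\psi].
\]
If $\vp$ is quasiconcave, the definition simplifies to
\begin{equation}\label{eq:psiqc}
 \psi(t)\simeq\sup_{r>0}\;m_A(r)\int_0^t\frac{\vp(\max\{r,s\})}{\max\{r,s\}}\,\d s .
\end{equation}

\begin{theorem}[Optimal Orlicz target]\label{thm:target}
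Let $A$ be a Young function. Then \eqref{eq:AB} holds for some Young function $B$ if and only if $\psi$ is finite. Assume that this is so.

If $B=A_\vp$ satisfies condition {\rm(iv)} of Theorem~\ref{thm:red} (or {\rm(v)}, for nondecreasing $\vp$), then $L^{A_\vp}(\Rn)$ is the optimal Orlicz target for $L^A(\Rn)$. Otherwise, every Orlicz target for $L^A(\Rn)$ contains a strictly smaller one.
\end{theorem}

A dichotomy of this form is predicted by the principal alternative of \cite{MPT}. What Theorem~\ref{thm:red} adds is a formula for the only candidate and a test for it. We include a short direct proof.

Next we ask when the test can be replaced by a condition on an index. Let
\[
 \bvp(t)=\sup_{s>0}\vp(s)\min\{1,t/s\},\qquad w(t)=\frac{\bvp(t)}{t}.
\]
If $\bvp$ is infinite, then $M_\vp\chi_Q=\infty$ on every cube $Q$ and \eqref{eq:AB} never holds. Otherwise $\bvp$ is the least quasiconcave majorant of $\vp$, and we set
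\[
 G(t)=\sup_{\tau\ge t}m_A(\tau)w(\tau).
\]
We shall see that $tG(t)\le\psi(t)$, so there is no target unless $G$ is finite. If it is, the function
\[
 \bm(t)=\frac{G(t)}{w(t)}=\sup_{\tau>0}m_A(\tau)\min\Bigl\{1,\frac{w(\tau)}{w(t)}\Bigr\}
\]
is quasiconcave, and we put $\Asup=Y[\bm]$.

\begin{theorem}[Scope of the index criterion]\label{thm:index}
Assume that $\bvp$ is finite.
\begin{enumerate}
\item If $G$ is finite and $i_\Asup>1$, then $L^A(\Rn)$ has an optimal Orlicz target, and $A_\vp^{-1}(1/t)\simeq G(t)$.
\item The inequality $i_\Asup>1$ holds for every $A$ which has an optimal Orlicz target if and only if both $\bvp(t)$ and $t/\bvp(t)$ have power growth.
\end{enumerate}
\end{theorem}

For $\vp(t)=t^{\gamma/n}$, Theorems~\ref{thm:target} and~\ref{thm:index} give Musil's theorem on optimal targets.

\begin{example}
Let $\vp(t)=t\ell(t)$ for $t\le1$ and $\vp(t)=t/\ell(t)$ for $t>1$, and let $A(t)=t$. Then $\bm\equiv1$, so $i_\Asup=1$. By \eqref{eq:psiqc}, $\psi\simeq\vp$. Thus $A_\vp(y)$ is equivalent to $e^{-1/y}$ near zero and to $e^y$ near infinity, and \eqref{eq:int} holds for $B=A_\vp$. So $L^1(\Rn)$ has an optimal Orlicz target for this operator, although it has none for $M_\gamma$.
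\end{example}

On the domain side there is no such distinction between the functions $\vp$. Given $B$, define
\[
 \beta(r)=\sup_{g\in\GG_r}\|g\|_B,\quad r>0 .
\]

\begin{theorem}[Optimal Orlicz domain]\label{thm:domain}
Let $B$ be a Young function. If $\beta(1)=\infty$, then \eqref{eq:AB} holds for no Young function $A$. Otherwise $1/\beta$ is quasiconcave and, with $B_\vp=Y[1/\beta]$, the space $L^{B_\vp}(\Rn)$ is the optimal Orlicz domain for $L^B(\Rn)$.
\end{theorem}

If $\vp$ is nondecreasing, then
\begin{equation}\label{eq:betamon}
 \beta(r)\simeq\|\vp(t)/t\|_{L^B(r,\infty)}.
\end{equation}

\begin{corollary}[Endpoint targets]\label{cor:end}
\leavevmode
\begin{enumerate}
\item $M_\vp\colon L^A(\Rn)\to L^\infty(\Rn)$ if and only if $\vp(t)A^{-1}(1/t)$ is bounded.
\item $M_\vp$ maps some Orlicz space into $L^1(\Rn)$ if and only if
\[
 \sum_{j\in\Z}\;\sup_{2^j\le s<2^{j+1}}\vp(s)<\infty,
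\]
and then the optimal Orlicz domain is $L^1(\Rn)$.
\end{enumerate}
\end{corollary}

For nondecreasing $\vp$ we can also change the averages and the sets over which they are taken. Write $n=n_1+\dots+n_d$, and let $\RR$ be the family of products $Q_1\times\dots\times Q_d$ of open axis-parallel cubes $Q_i\subset\R^{n_i}$. Thus $d=1$ gives cubes and $d=n$ gives rectangles. For a Young function $\Phi$, put
\[
 \|f\|_{\Phi,R}=\inf\Bigl\{\lambda>0:\int_R\Phi(|f|/\lambda)\le|R|\Bigr\},
 \qquad
 \MM f(x)=\sup_{x\in R\in\RR}\vp(|R|)\,\|f\|_{\Phi,R}.
\]

\begin{theorem}[Orlicz averages over rectangles]\label{thm:rect}
Let $\vp$ be nondecreasing and let $\Phi$, $A$, $B$ be Young functions. The following are equivalent.
\begin{enumerate}
\item $\MM\colon L^A(\Rn)\to L^B(\Rn)$.
\item There is $C>0$ such that $\int B(\MM f/C)\le\int A(|f|)$ whenever $\int A(|f|)\le1$.
\item There is $C>0$ such that $\|\MM\chi_Q\|_B\le C\|\chi_Q\|_A$ for all cubes $Q$.
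\item There is $C>0$ such that
\[
 \int_1^\infty B\Bigl(\frac{A^{-1}(1/r)\,\vp(ur)}{C\,\Phi^{-1}(u)}\Bigr)\ell(u)^{d-1}\,\d u\le\frac1r
 \quad\text{for all $r>0$}.
\]
\end{enumerate}
Moreover, Theorems~\ref{thm:target} and~\ref{thm:domain} hold for $\MM$ if $\GG_r$ is replaced by the set of functions $(\MM\chi_Q)^*/|Q|$ with $Q$ a cube and $|Q|\ge r$, and if $A_\vp$ is tested by the present condition {\rm(iv)}.
\end{theorem}

For $d=1$ and a power $\vp$, the boundedness of $\MM$ between Orlicz spaces was studied by Dalmasso and Pradolini \cite{DP} by means of Dini type conditions. If $A(t)=t^p$, $B(t)=t^q$ and $\vp(t)=t^{1/p-1/q}$ with $p\le q$, then (iv) becomes
\[
 \int_1^\infty\Bigl(\frac{u^{1/p}}{\Phi^{-1}(u)}\Bigr)^q\ell(u)^{d-1}\,\frac{\d u}{u}<\infty .
\]
This is a form of the conditions of P\'erez \cite{Per} ($d=1$, $p=q$), of Cruz-Uribe and Moen \cite{CM} ($d=1$), and of Liu and Luque \cite{LL} ($d=n$, $p=q$).

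\begin{remark}
One can say exactly which averages allow testing on characteristic functions. Let $X$ be a rearrangement-invariant space on $(0,1)$, and choose $\Phi$ so that $L^\Phi(0,1)$ and $X$ have equivalent fundamental functions. Define $\MM_X$ like $\MM$, with $\|(f\chi_R)^*(|R|\,\cdot)\|_X$ in place of $\|f\|_{\Phi,R}$. Then $\MM_X\chi_E\simeq\MM\chi_E$ for all $E$.

If $L^\Phi(0,1)\to X$, then $\MM_Xf\lesssim\MM f$, so (i)--(iv) remain equivalent for $\MM_X$. If not, take $\vp=\chi_{[1,\infty)}$. Then $\MM\colon L^\Phi\to L^\infty$, so $\MM_X$ obeys this bound on characteristic functions. It does not obey it on all functions supported in a unit cube, since that would give $L^\Phi(0,1)\to X$.
\end{remark}

For $\vp$ which is not monotone, Theorem~\ref{thm:red} covers $\MM$ only when $d=1$ and $\Phi(t)=t$. We do not know whether testing on all characteristic functions suffices for such $\vp$ and general $d$ and $\Phi$.

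\section{Proofs}\label{sec:proofs}

Theorem~\ref{thm:red} rests on two lemmas. The first realizes every profile by a set of Cantor type.

\begin{lemma}\label{lem:cantor}
Let $g$ be the profile of a chain $(t_k,s_k)_{k=1}^N$ and let $r=t_1$. There is a set $E\subset\Rn$ such that $|E|\le r$ and
\[
 (M_\vp\chi_E)^*(t/8)\ge2^{-n-1}r\,g(t)\quad\text{for $t>0$}.
\]
\end{lemma}

\begin{proof}
Put
\[
 i_k=\lfloor\log_2(rs_k/t_k)\rfloor-n,\qquad
 j_k=\lfloor\log_2(t_k/r)\rfloor,\qquad
 i_*=\lfloor\log_2r\rfloor .
\]
Then $i_1\le\dots\le i_N\le i_*$ and $0=j_1\le\dots\le j_N$. Hence there is a path in $\Z^2$ from $(i_1,0)$ to $(i_*,j_N)$ which visits every $(i_k,j_k)$ and raises one coordinate by one at each step.

To each point $(i,j)$ of the path we attach a box of volume $2^{i+j}$ and a subset of this box of measure $2^i$. At the start, both are the same cube of volume $2^{i_1}$. At each step we double a shortest side of the box, so that the new box consists of the old one and an adjacent translate of it. If the step raises $i$, we add to the set its copy in the new half. If it raises $j$, we keep the set unchanged. Let $E$ be the last set, so that $|E|=2^{i_*}\le r$.

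Let $P_k$ be the box attached to $(i_k,j_k)$. Its sides differ at most by a factor of two and $2^n|P_k|\le s_k$, so $P_k$ lies in a cube of volume $s_k$. By construction there are $2^{i_*-i_k}$ disjoint translates of $P_k$, each meeting $E$ in a set of measure $2^{i_k}$. Their union has measure $2^{i_*+j_k}>t_k/4$, and on this union
\[
 M_\vp\chi_E\ge\frac{\vp(s_k)\,2^{i_k}}{s_k}\ge2^{-n-1}r\,\frac{\vp(s_k)}{t_k}.
\]
This gives the claim for $t\in(t_k,2t_k]$. Outside these intervals $g$ vanishes.
\end{proof}

In what follows, $f_Q$ denotes the mean of $f$ over $Q$, and dyadic cubes are half-open. The part of the second lemma concerning \eqref{eq:good1} is a form of Doob's maximal inequality for the reciprocals of the dyadic means of $f$, with respect to the measure $f\,\d x$.

\begin{lemma}\label{lem:good}
Let $f\ge0$ and $\int A(f)\le1$, and let $Q$ be a dyadic cube with $f_Q>0$. Let $\Gamma_Q$ be the set of all $x\in Q$ such that
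\begin{gather}
 f(x)\ge\tfrac14f_Q,\quad\text{and}\quad f_P\ge\tfrac14f_Q\ \text{ for every dyadic $P$ with $x\in P\subset Q$},\label{eq:good1}\\
 A(f(x))\int_Qf\le4f(x).\label{eq:good2}
\end{gather}
Then $\int_{\Gamma_Q}f\ge\frac12\int_Qf$.
\end{lemma}

\begin{proof}
By the Lebesgue differentiation theorem, almost every point violating \eqref{eq:good1} lies in one of the maximal dyadic cubes $P\subset Q$ with $f_P<f_Q/4$. These cubes are disjoint, so the integral of $f$ over their union is at most $\frac14\int_Qf$. Where \eqref{eq:good2} fails, we have $f<\frac14A(f)\int_Qf$. The integral of $f$ over that set is therefore also at most $\frac14\int_Qf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iii) are immediate.

Assume (iii), and let $g$, $r$ and $E$ be as in Lemma~\ref{lem:cantor}. By \eqref{eq:conv}, dilating a function by $8$ multiplies its norm at most by $8$. Hence
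\[
 2^{-n-1}r\|g\|_B\le8\|M_\vp\chi_E\|_B\le8C_3\,\frac{r}{m_A(r)},
\]
which is (iv) with $C_4=2^{n+4}C_3$.

We prove (iv)$\Rightarrow$(ii) in four steps. Dividing $\vp$ by $C_4$, we may assume that $C_4=1$.

\emph{Step 1: a rescaled form of \eqref{eq:chain}.}
Let $h>0$, and let the numbers $u_k$ and $\rho_k$ satisfy
\begin{equation}\label{eq:urho}
 u_1\ge1,\quad u_{k+1}\ge2u_k,\quad 0<\rho_1\le\dots\le\rho_N,\quad\rho_NA(h)\le1 .
\end{equation}
We claim that
\begin{equation}\label{eq:scaled}
 \sum_{k=1}^Nu_k\,B\Bigl(\frac{h\,\vp(u_k\rho_k)}{u_k}\Bigr)\le A(h).
\end{equation}
Take any $r\ge\rho_N$ with $rA(h)\le1$. The pairs $(t_k,s_k)=(ru_k,\rho_ku_k)$ form a chain, and $m_A(t_1)\ge m_A(r)\ge rh$. By \eqref{eq:chain}, the sum in \eqref{eq:scaled} is at most $1/r$. Now choose $r=1/A(h)$, or let $r\to\infty$ if $A(h)=0$.

\emph{Step 2: passing to the sets $\Gamma_Q$.}
Let $f\ge0$ and $\int A(f)\le1$. Let $\FF$ be a finite family of dyadic cubes $Q$ with $f_Q>0$, each equipped with a number $s_Q\in(2^{-n}|Q|,|Q|]$. Put
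\[
 b_Q=B\bigl(2^{-n-2}\vp(s_Q)f_Q\bigr),\qquad
 \FF_j=\{Q\in\FF:2^j<f_Q\le2^{j+1}\}.
\]
Fix $j\in\Z$ and $y>0$, and consider the cubes $Q\in\FF_j$ with $b_Q>y$. The maximal ones are disjoint, and their concentric triples $3Q$ cover the triples of the others. By Lemma~\ref{lem:good}, each of them satisfies $|Q|\le2^{1-j}\int_{\Gamma_Q}f$. Therefore
\[
 \Bigl|\Bigl\{\max_{Q\in\FF_j}b_Q\chi_{3Q}>y\Bigr\}\Bigr|
 \le3^n2^{1-j}\int_{\{\max_{Q\in\FF_j}b_Q\chi_{\Gamma_Q}>y\}}f .
\]
Integrating in $y$ and summing in $j$, we obtain
\begin{equation}\label{eq:charge}
 \int_{\Rn}\max_{Q\in\FF}b_Q\chi_{3Q}\le3^n\int_{\Rn}\Sigma(x)\,\d x,
\end{equation}
where
\[
 \Sigma(x)=\sum_j2^{1-j}f(x)\max_{Q\in\FF_j}b_Q\chi_{\Gamma_Q}(x).
\]

\emph{Step 3: $\Sigma\le(n+2)A(f)$ almost everywhere.}
Fix $x$ with $h=f(x)\in(0,\infty)$, and let $J$ be the set of indices of the nonzero terms of $\Sigma(x)$. For $j\in J$, let $Q_j\in\FF_j$ attain the maximum, so that $x\in\Gamma_{Q_j}$. Put
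\[
 \rho_j=\frac{1}{2^{n+2}h}\int_{Q_j}f,\qquad u_j=\frac{s_{Q_j}}{\rho_j}.
\]
Then
\begin{equation}\label{eq:uj}
 2^{1-j}h\le\frac{4h}{f_{Q_j}}<u_j\le\frac{2^{n+2}h}{f_{Q_j}}<2^{n+2-j}h .
\end{equation}
Hence $u_j>1$ by \eqref{eq:good1}, and the $j$-th term of $\Sigma(x)$ is at most $u_jB(h\vp(u_j\rho_j)/u_j)$. Also $\rho_jA(h)\le1$ by \eqref{eq:good2}.

Let $j,j'\in J$ with $j'\ge j+n+2$. Then $u_j\ge2u_{j'}$ by \eqref{eq:uj}. Moreover,
\[
 f_{Q_j}\le2^{j+1}\le2^{j'-2}<\tfrac14f_{Q_{j'}}.
\]
Since $x\in\Gamma_{Q_{j'}}$, condition \eqref{eq:good1} rules out $Q_j\subset Q_{j'}$. Both cubes contain $x$, so $Q_{j'}\subset Q_j$, and hence $\rho_{j'}\le\rho_j$.

Thus the elements of $J$ in one residue class modulo $n+2$, listed in decreasing order, give numbers satisfying \eqref{eq:urho}. By \eqref{eq:scaled}, each class contributes at most $A(h)$ to $\Sigma(x)$.

\emph{Step 4: arbitrary cubes.}
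A cube $P$ with $f_P>0$ is covered by at most $2^n$ dyadic cubes $Q$ which meet it and satisfy $2^{-n}|Q|<|P|\le|Q|$. For each of them $P\subset3Q$, and for one of them $f_P\le4^nf_Q$. Given finitely many cubes $P$, let $\FF$ consist of the cubes $Q$ so selected, with $s_Q=|P|$. If several $P$ select the same $Q$, we use one with the largest $\vp(|P|)$. By \eqref{eq:charge} and Step~3,
\[
 \int_{\Rn}B\Bigl(2^{-3n-2}\max_P\vp(|P|)f_P\chi_P\Bigr)\le3^n(n+2)\int_{\Rn}A(f).
\]
By the Lindel\"of property, applied to the sets $\{M_\vp f>\lambda\}$ with $\lambda$ rational, $M_\vp f$ is the supremum of countably many functions $\vp(|P|)f_P\chi_P$. Monotone convergence and the left continuity of $B$ now give (ii) with $C_2=2^{3n+2}3^n(n+2)$.

Finally, let $\vp$ be nondecreasing. Every $g\in\GG_r$ satisfies
\begin{equation}\label{eq:gup}
 g(t)\le2\,\frac{\vp(t)}{t}\,\chi_{(r,\infty)}(t).
\end{equation}
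On the other hand, the profile of the chain $t_k=s_k=2^kr$ satisfies $\vp(t)/t\le2g(2t)$ for $r<t\le2^Nr$. Letting $N\to\infty$, we get \eqref{eq:betamon} with absolute constants. In view of \eqref{eq:test}, this shows that (iv) and (v) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
The function $\beta$ is positive and nonincreasing. If $(t_k,s_k)$ is a chain with profile $g$ and $\kappa\ge1$, then $(\kappa t_k,s_k)$ is a chain with profile $g(\cdot/\kappa)/\kappa$, whose norm is at least $\|g\|_B/\kappa$. Hence $r\beta(r)$ is nondecreasing. So either $\beta\equiv\infty$, or $1/\beta$ is quasiconcave.

By Theorem~\ref{thm:red} and \eqref{eq:test}, relation \eqref{eq:AB} holds if and only if $m_A\beta$ is bounded. This is impossible if $\beta\equiv\infty$. Otherwise, by \eqref{eq:Y} and \eqref{eq:emb}, it is equivalent to $L^A(\Rn)\to L^{B_\vp}(\Rn)$.
\end{proof}

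\begin{proof}[Proof of Corollary~\ref{cor:end}]
(i) For $L^B=L^\infty$, condition (iv) of Theorem~\ref{thm:red} says that the numbers $m_A(t_1)\vp(s_k)/t_k$ are bounded. They do not exceed $\vp(s_k)A^{-1}(1/s_k)$, with equality if $N=1$ and $t_1=s_1$.

(ii) For $B(t)=t$ we have $\|g\|_B=\sum_k\vp(s_k)$. Every chain satisfies $s_{k+1}\ge2s_k$. Conversely, every such sequence occurs in the chain $(\kappa s_k,s_k)$ for each $\kappa\ge1$. Hence $\beta$ is constant. Splitting the series into even and odd $j$, we see that this constant lies between half its sum and its sum. Now apply Theorem~\ref{thm:domain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
Let $\GG$ be the set of all functions $m_A(r)g$ with $r>0$ and $g\in\GG_r$. By Theorem~\ref{thm:red} and \eqref{eq:test}, $L^B$ is a target if and only if $\GG$ is bounded in $L^B$. In that case \eqref{eq:Jensen} gives
\begin{equation}\label{eq:psiB}
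 \psi\lesssim m_B .
\end{equation}
So $\psi$ is finite, and $L^{A_\vp}\to L^B$ by \eqref{eq:Y} and \eqref{eq:emb}. In particular, if $L^{A_\vp}$ is a target, then it is optimal.

Now suppose that $\psi$ is finite. For $\tau>0$ consider the Young function
\[
 B_\tau(y)=\Bigl(\frac{y}{\psi(\tau)}-\frac1\tau\Bigr)_+ .
\]
If $F\in\GG$, then $F^*(\tau)\le\psi(\tau)/\tau$, and so
\begin{equation}\label{eq:Btau}
 \int_0^\infty B_\tau(F)\le\frac1{\psi(\tau)}\int_0^\tau F^*\le1 .
\end{equation}
Thus $L^{B_\tau}$ is a target.

Assume that $L^{A_\vp}$ is not a target, and let $L^B$ be one, say $\|F\|_B\le C$ on $\GG$ with $C\ge1$. Then $L^B$ does not embed into $L^{A_\vp}$. Hence there are $\tau_j>0$ such that $m_B(\tau_j)\ge4^j\psi(\tau_j)$ for $j\in\N$. Put
\[
 \widehat B=B+\sum_{j=1}^\infty2^{-j}B_{\tau_j}.
\]
By \eqref{eq:Btau} and convexity, $\int\widehat B(F/(2C))\le1$ for all $F\in\GG$. In particular $\widehat B$ is finite near zero. So it is a Young function, and $L^{\widehat B}$ is a target contained in $L^B$. Since $\widehat B\ge2^{-j}B_{\tau_j}$,
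\[
 m_{\widehat B}(\tau_j)\le(2^j+1)\psi(\tau_j)\le2^{1-j}m_B(\tau_j).
\]
By \eqref{eq:emb}, the inclusion is strict.

We also verify \eqref{eq:psiqc}. If $\vp$ is quasiconcave, then $w(t)=\vp(t)/t$, and the upper estimate follows from \eqref{eq:gup}. For the lower one, note that the profile of the chain $t_k=s_k=2^{k-1}r$ is at least $w$ on $(r,2^Nr]$, and that
\begin{equation}\label{eq:wmax}
 w(\max\{r,s\})\le2w(r+s).
\end{equation}
It remains to let $N\to\infty$.
\end{proof}

For the rest of the discussion of targets, $\bvp$ is finite. We record three estimates. First, every chain satisfies
\begin{equation}\label{eq:height}
 \frac{m_A(t_1)\vp(s_k)}{t_k}\le m_A(t_1)w(t_k)\le G(t_k).
\end{equation}
Second, let $\tau\ge t$ and $s>0$. The chain consisting of the single pair $(\max\{\tau,s\},s)$ shows that $\psi(t)\ge t\,m_A(\tau)\vp(s)/\max\{\tau,s\}$. Taking the supremum over $s$ and $\tau$, we get
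\begin{equation}\label{eq:Gpsi}
 tG(t)\le\psi(t).
\end{equation}
Third, given $t$, choose $s=s(t)$ with $\vp(s)\min\{1,t/s\}>\bvp(t)/2$. Then $\bvp(s)>\bvp(t)/2$ and $w(s)>w(t)/2$. Consequently there is $\Lambda>1$, independent of $t$, such that
\begin{equation}\label{eq:near}
 \begin{aligned}
 &s(t)<\Lambda t&&\text{if $1/w$ has power growth},\\
 &s(t)>t/\Lambda&&\text{if $\bvp$ has power growth}.
 \end{aligned}
\end{equation}

The next lemma provides the main counterexample needed for Theorem~\ref{thm:index}.

\begin{lemma}\label{lem:flat}
Suppose that $1/w$ has power growth and $\bvp$ does not. Then there is a Young function $A$ which has an optimal Orlicz target and satisfies $i_\Asup=1$.
\end{lemma}

\begin{proof}
For integers $i<j$, let $S(i,j)$ be the supremum of $\sum_k\vp(s_k)$ over the chains with all $t_k$ in $[2^i,2^j)$. By \eqref{eq:near},
\[
 S(j,j+1)=\sup_{s<2^{j+1}}\vp(s)\simeq\bvp(2^j).
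\]
In particular $S(j,j+1)\lesssim S(j-1,j)\le S(i,j)$. A subsequence of a chain is a chain, so $S(i,j+1)\le S(i,j)+S(j,j+1)$. Hence there is $K\ge1$ such that
\begin{equation}\label{eq:S}
 S(j,j+1)\le S(i,j+1)\le K\,S(i,j)\quad\text{for all $i<j$}.
\end{equation}
Also $\bvp(2^i)\lesssim S(i,j)\le(j-i)\bvp(2^j)$.

Since $\bvp$ does not have power growth, there are arbitrarily long intervals $[p,q]$ with integer endpoints and $\bvp(2^q)\le2\bvp(2^p)$. Their subintervals have the same property. So we can choose inductively such intervals $I_L=[p_L,p_L+L]$, $L\in\N$, with $I_L$ at distance at least $L$ from the convex hull of $\{0\}\cup I_1\cup\dots\cup I_{L-1}$.

We divide $\R$ into consecutive blocks $[v_i,v_{i+1}]$, $i\in\Z$, with integer endpoints and $v_0=0$, and we write $S_i=S(v_i,v_{i+1})$. Outside the intervals $I_L$, all blocks have length one. Inside $I_L$ we proceed from the left, and let $v_{i+1}$ be the largest integer in $(v_i,p_L+L]$ for which
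\begin{equation}\label{eq:Si}
 S_i\le2K\,S_{i-1}.
\end{equation}
By \eqref{eq:S}, a block of length one always satisfies \eqref{eq:Si}. So the choice is possible, and \eqref{eq:Si} holds for all $i\in\Z$.

If a block in $I_L$ is not the last one there, then maximality and \eqref{eq:S} give $S_i>2S_{i-1}$. For the blocks in $I_L$ we also have $\bvp(2^{p_L})\lesssim S_i\le2L\bvp(2^{p_L})$. Hence $I_L$ contains $O(\log(2L))$ blocks, and the lengths of the blocks are unbounded. On the other hand, at least $L$ blocks lie between $0$ and $I_L$, so
\begin{equation}\label{eq:len}
 v_{i+1}-v_i\le1+|i|\quad\text{for $i\in\Z$}.
\end{equation}

Choose $\delta\in(0,1]$ such that $\tau^\delta w(\tau)\lesssim t^\delta w(t)$ for $\tau\ge t$. Define $m$ by $m(2^{v_i})=2^{\delta i}$, with $\log m(t)$ affine in $\log t$ between these points. Then $m$ is increasing and $m(t)/t^\delta$ is nonincreasing. Put $A=Y[m]$. The choice of $\delta$ gives $G\simeq mw$, so $\bm\simeq m$. The blocks have unbounded lengths, so $m$ does not have power growth. Thus $i_\Asup=1$.

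Let us check that $\psi$ is finite. Let $g$ be the profile of a chain. The terms of $m_A(t_1)g$ with $t_k\ge1$ are bounded by $G(1)$, by \eqref{eq:height}. By \eqref{eq:len}, the integral of the remaining terms is at most
\[
 \sum_{i<0}2\cdot2^{\delta(i+1)}S_i\le2\bvp(1)\sum_{i<0}2^{\delta(i+1)}(1+|i|)<\infty .
\]
Hence $\psi(1)<\infty$.

The profiles of the chains which define $S_{i-1}$ are supported in $(0,2\cdot2^{v_i}]$. Therefore $\psi(2\cdot2^{v_i})\ge2^{\delta(i-1)}S_{i-1}$ and, by quasiconcavity,
\[
 \psi(t)\ge\tfrac12\,2^{\delta(i-1)}S_{i-1}\quad\text{for $t\ge2^{v_i}$}.
\]
Take any chain, and let $l$ be such that $2^{v_l}\le t_1<2^{v_{l+1}}$. By \eqref{eq:height} and \eqref{eq:Gpsi}, the second part of \eqref{eq:Y} applies to each term of the sum below. Grouping the terms by blocks and using \eqref{eq:Si}, we get
\begin{align*}
 \sum_kt_kA_\vp\Bigl(\frac{m_A(t_1)\vp(s_k)}{t_k}\Bigr)
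 &\le m_A(t_1)\sum_k\frac{\vp(s_k)}{\psi(t_k)}\\
 &\le4\cdot2^{\delta(l+1)}\sum_{i\ge l}\frac{S_i}{2^{\delta(i-1)}S_{i-1}}
 \le\frac{32K}{1-2^{-\delta}}.
\end{align*}
By Theorem~\ref{thm:target}, $L^{A_\vp}$ is the optimal target.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
(i) The function $tG(t)=\bm(t)\bvp(t)$ is quasiconcave. Let $D=Y[\bm\,\bvp]$. By \eqref{eq:height}, \eqref{eq:Y} and $m_A\le\bm$, every chain satisfies
\[
 \sum_kt_kD\Bigl(\frac{m_A(t_1)\vp(s_k)}{t_k}\Bigr)\le\sum_k\frac{\bm(t_1)}{\bm(t_k)}.
\]
The right-hand side is bounded, since $\bm$ has power growth and $t_k\ge2^{k-1}t_1$. So $L^D$ is a target. By \eqref{eq:psiB} and \eqref{eq:Gpsi}, $\psi(t)\simeq tG(t)$. Hence $L^{A_\vp}=L^D$, and this target is optimal by Theorem~\ref{thm:target}.

(ii) Suppose first that both $\bvp$ and $1/w$ have power growth. Given a cube $Q$, apply \eqref{eq:near} with $t=\Lambda|Q|$. This yields a cube $Q'\supset Q$ with $|Q'|<\Lambda^2|Q|$ and $\vp(|Q'|)\ge\bvp(|Q|)/2$. Thus
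\[
 M_\vp f\le M_{\bvp}f\le2\Lambda^2M_\vp f .
\]
Since $\Asup$ depends on $\vp$ only through $\bvp$, we may assume that $\vp=\bvp$.

Let $A$ have an optimal target. By Theorem~\ref{thm:target}, it is $L^{A_\vp}$. Power growth of $\vp$ gives $\int_0^tw\lesssim\vp(t)$. Considering $r\ge t$ and $r<t$ separately in \eqref{eq:psiqc}, we get $\psi(t)\lesssim tG(t)$. So there is $K>0$ such that
\begin{equation}\label{eq:lowA}
 A_\vp(KG(t))\ge1/t\quad\text{for $t>0$}.
\end{equation}
By \eqref{eq:int} and \eqref{eq:wmax}, there is $C>0$ such that
\[
 \int_0^\infty A_\vp\Bigl(\frac{m_A(\tau)\,w(\max\{\tau,s\})}{C}\Bigr)\,\d s\le1\quad\text{for $\tau>0$}.
\]
Given $r>0$, choose $\tau\ge r$ with $m_A(\tau)w(\tau)\ge G(r)/2$. For $s\ge r$,
\[
 \bm(r)w(s)\le2m_A(\tau)\frac{w(\tau)w(s)}{w(r)}\le2m_A(\tau)\,w(\max\{\tau,s\}),
\]
and therefore
\begin{equation}\label{eq:upA}
 \int_r^\infty A_\vp\Bigl(\frac{\bm(r)w(s)}{2C}\Bigr)\,\d s\le1 .
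\end{equation}
Choose $\kappa>1$ such that $w(s)\ge4CK\,w(\kappa s)$ for all $s$, and put $T=e^{2\kappa}$. Suppose that $\bm(\kappa Tr)\le2\bm(r)$ for some $r$. Then $\bm(r)w(s)/(2C)\ge KG(\kappa s)$ for $r<s<Tr$. By \eqref{eq:lowA}, the integral in \eqref{eq:upA} is at least $(\log T)/\kappa=2$, a contradiction. Hence $\bm$ has power growth, that is, $i_\Asup>1$.

Suppose next that $1/w$ does not have power growth. Take $A=Y[1/w]$, so that $1\le G\le2$. By \eqref{eq:height}, $L^\infty$ is a target. By \eqref{eq:Gpsi} and \eqref{eq:psiB}, every target $L^B$ satisfies $t\lesssim m_B(t)$, that is, $L^\infty\to L^B$. So $L^\infty$ is optimal. But $\bm\simeq1/w$, whence $i_\Asup=1$.

The remaining case is covered by Lemma~\ref{lem:flat}.
\end{proof}

In the last proof we use the Jessen--Marcinkiewicz--Zygmund inequality in the form which follows from Fava's theorem \cite{Fav}. For measurable $F\ge0$, the union $\Omega_F$ of all $R\in\RR$ on which the mean of $F$ exceeds $1$ satisfies
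\begin{equation}\label{eq:JMZ}
 |\Omega_F|\le c_n\int_{\Rn}F\,(1+\log^+F)^{d-1}.
\end{equation}
The reduction to \eqref{eq:JMZ} is in the spirit of Hedberg's splitting, which is used in \cite{DGNSS}. Here the splitting is made according to the values of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Let $\d\mu=\ell(u)^{d-1}\,\d u$ on $(1,\infty)$. Put $H(u)=u\,\ell(u)^{d-1}$ for $1\le u\le\infty$ and $H(0)=0$. Then
\begin{equation}\label{eq:H}
 \mu((1,u))\le H(u)\le\mu((u,2u))\quad\text{for $1<u<\infty$}.
\end{equation}
Again, (ii)$\Rightarrow$(i)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(iv). Let $Q$ be the cube of volume $r$ centred at the origin. For $x=(x_1,\dots,x_d)$ with $x_i\in\R^{n_i}$, put $v_i=(2r^{-1/n}|x_i|_\infty)^{n_i}$. If $\prod_i\max\{1,v_i\}<u$, then some $R\in\RR$ of volume $ur$ contains both $Q$ and $x$. Hence
\[
 \MM\chi_Q(x)\ge\frac{\vp(ur)}{\Phi^{-1}(u)}.
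\]
The map $x\mapsto v$ carries Lebesgue measure to $r$ times Lebesgue measure on $(0,\infty)^d$. Induction on $d$ then shows that these points $x$ form a set of measure at least $rH(u)/(d-1)!$. By \eqref{eq:H},
\[
 r\,\mu\Bigl(\Bigl\{u:\frac{\vp(ur)}{\Phi^{-1}(u)}>\lambda\Bigr\}\Bigr)
 \le(d-1)!\,\bigl|\{\MM\chi_Q>\lambda\}\bigr|\quad\text{for $\lambda\ge0$}.
\]
Since $\|\chi_Q\|_A=1/A^{-1}(1/r)$, (iv) follows from (iii) and \eqref{eq:layer}.

(iv)$\Rightarrow$(ii). We may assume that (iv) holds with $C=1$. For $h\ge0$ with $A(h)<\infty$, put
\[
 y_h(u)=\sup\Bigl\{\frac{h\,\vp(ur)}{\Phi^{-1}(u)}:r>0,\ rA(h)\le1\Bigr\},\quad u>1 .
\]
As $\vp$ is nondecreasing, the supremum is attained at $r=1/A(h)$, or approached as $r\to\infty$ if $A(h)=0$. So (iv) gives
\begin{equation}\label{eq:yh}
 \int B(y_h)\,\d\mu\le A(h).
\end{equation}
For $\lambda>0$, let $U_\lambda(h)=\sup\{u>1:y_h(u)>\lambda\}$, with $\sup\emptyset=0$. By the monotonicity of $\vp$ and the concavity of $\Phi^{-1}$, we have $y_h\ge y_h(u)/2$ on $(u,2u)$. Hence, by \eqref{eq:H},
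\begin{equation}\label{eq:HU}
 H(U_\lambda(h))\le\mu(\{y_h>\lambda/2\}).
\end{equation}

Let $f\ge0$ be a simple function with $\int A(f)\le1$. Suppose that $R\in\RR$ and $\vp(|R|)\|f\|_{\Phi,R}>4\lambda$, and put $V=\Phi(\vp(|R|)f/\lambda)$. Then $\int_RV>4|R|$. The points at which $V\le\max\{1,|R|A(f)\}$ contribute at most $2|R|$ to this integral. Let $x$ be any other point of $R$, and let
\[
 \max\{1,|R|A(f(x))\}<u<V(x).
\]
Then $r=|R|/u$ satisfies $rA(f(x))\le1$ and $\vp(ur)f(x)/\lambda>\Phi^{-1}(u)$, so $y_{f(x)}(u)>\lambda$. It follows that $V(x)\le U_\lambda(f(x))$. Thus the mean over $R$ of the function $F=U_\lambda(f)$ exceeds $2$.

The function $F$ does not depend on $R$, so $\{\MM f>4\lambda\}\subset\Omega_F$. By \eqref{eq:JMZ} and \eqref{eq:HU},
\[
 |\{\MM f>4\lambda\}|\le c_n\int_{\Rn}\mu(\{y_{f(x)}>\lambda/2\})\,\d x .
\]
This extends to $\lambda=0$ by passing to the limit. Now \eqref{eq:layer}, Fubini's theorem and \eqref{eq:yh} give
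\[
 \int_{\Rn}B(\MM f/8)\le c_n\int_{\Rn}\int B(y_{f(x)})\,\d\mu\,\d x\le c_n\int_{\Rn}A(f).
\]
Monotone approximation extends this to all $f$ with $\int A(|f|)\le1$, which proves (ii).

It remains to treat the optimal spaces. With the new families $\GG_r$, condition (iii) is equivalent to \eqref{eq:test}. The proof of Theorem~\ref{thm:target} uses only that \eqref{eq:test} characterizes boundedness and that the families contain a nonzero function. The proof of Theorem~\ref{thm:domain} also needs $\beta$ to be nonincreasing and $r\beta(r)$ to be nondecreasing. The first property is clear. The second follows from
\[
 r\beta(r)=\sup_{\kappa\ge1}\frac1\kappa\,\|\MM\chi_{Q(\kappa r)}\|_B,
\]
where $Q(t)$ is the cube of volume $t$ centred at the origin.
\end{proof}

\end{document}
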